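\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\newcommand{\bFp}{\overline{\F}_p}
\newcommand{\p}{\mathfrak p}\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}\newcommand{\cI}{\mathcal I}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sx}{\mathsf x}\newcommand{\sy}{\mathsf y}\newcommand{\sz}{\mathsf z}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
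\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\mult}{\mathrm{mult}}\newcommand{\ini}{\mathrm{in}}
\newcommand{\pr}{\mathrm{pr}}\newcommand{\cInd}{\mathrm{c}\textrm{-}\mathrm{Ind}}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{Canonical diagrams and admissibility\\ for mod $p$ representations of $\GL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} --
Let $p$ be any prime and $F\neq\Q_p$ a finite extension of $\Q_p$. We prove that the canonical diagram of every admissible supersingular representation $\pi$ of $\GL_2(F)$ over $\bFp$ is $(\pi,\pi,\mathrm{id})$. This completes the computation of the canonical diagrams of irreducible admissible representations. We also show that admissibility cannot be dropped, in contrast with the case of local fields of characteristic $p$: for every such $F$ we construct a supersingular representation whose canonical diagram is smaller.

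\tableofcontents

\section{Introduction}

Let $p$ be a prime number and $F$ a non-archimedean local field of residue characteristic $p$. By the work of Barthel and Livn\'e \cite{BL}, the irreducible smooth $\bFp$-representations of $\GL_2(F)$ with a central character are understood, apart from the \emph{supersingular} ones. These were classified by Breuil \cite{Br} for $F=\Q_p$. For other fields, Pa\v{s}k\={u}nas \cite{Pa} and Breuil--Pa\v{s}k\={u}nas \cite{BP} produced many of them from \emph{diagrams}. Hu \cite{Hu} then showed that every irreducible representation $\pi$ with a central character can be recovered from a diagram canonically attached to it. This raises the problem of computing that diagram, and in particular of deciding whether it is any smaller than $\pi$.

Some notation is needed to state the results. Let $\cO$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Put
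\[G=\GL_2(F),\quad K=\GL_2(\cO),\quad \Pi=\smatr01\varpi0,\quad P^+=\smatr{\cO-\{0\}}{\cO}01.\]
Let $Z$ be the center of $G$, let $I\subset K$ be the upper Iwahori subgroup, and let $I_1$ be its pro-$p$ Sylow subgroup. If $\sigma$ is an irreducible $KZ$-subrepresentation of $\pi$, the spaces
\[I^+(\pi)=\langle P^+\cdot\sigma\rangle,\quad I^-(\pi)=\Pi\, I^+(\pi),\quad D_1(\pi)=I^+(\pi)\cap I^-(\pi),\quad D_0(\pi)=\langle K\cdot D_1(\pi)\rangle\]
do not depend on $\sigma$. The \emph{canonical diagram} is $D(\pi)=(D_0(\pi),D_1(\pi),\mathrm{can})$, and Hu's theorem is that $H_0(D(\pi))\cong\pi$.

It is proved in \cite[Th.~1.2]{Hu} that $D_1(\pi)=\pi^{I_1}$ if $\pi$ is not supersingular or if $F=\Q_p$, and that $D_1(\pi)=\pi$ if $\pi$ is supersingular and $F$ has characteristic $p$. The remaining case is that of a supersingular $\pi$ over a finite extension $F\ne\Q_p$ of $\Q_p$. There $D_1(\pi)$ is infinite dimensional, by the theorems of Schraen \cite{Sc} for quadratic $F$ and of Wu \cite{Wu} in general. The closest result to ours is in Hu's recent appendix to \cite{Zh}: one has $D_1(\pi)=\pi$ provided that $p\geq3$, that $\pi$ is admissible, and that the graded module of its dual is killed by a power of a Casimir ideal. The last condition forces $\pi$ to have Gelfand--Kirillov dimension $[F:\Q_p]$, by the main theorem of \cite{Zh}.

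Our first result removes both the Casimir condition and the restriction on $p$.

\begin{thm}\label{intro-A} (Theorem \ref{thm-A})
Let $F\neq\Q_p$ be a finite extension of $\Q_p$ and $\pi$ an admissible supersingular representation of $G$. Then $D_1(\pi)=D_0(\pi)=\pi$.
\end{thm}

The canonical diagram of an irreducible admissible representation is therefore known for every $F$. Admissibility plays no role in characteristic $p$, so one might expect Theorem \ref{intro-A} to hold without it. Our second result is that it does not.

\begin{thm}\label{intro-B} (Theorem \ref{thm-B})
Let $F\neq\Q_p$ be a finite extension of $\Q_p$. There is a supersingular representation $\pi$ of $G$, with any prescribed smooth central character, such that $D_1(\pi)\neq\pi$.
\end{thm}

These representations are necessarily non-admissible. Non-admissible irreducible representations were first found by Le \cite{Le}, and are known to exist for all $F\neq\Q_p$ when $p$ is not too small (\cite{GS}, \cite{GLS}, \cite{Hua}, \cite{LS}). Those constructions start from explicit diagrams. Ours does not, and it works for every $p$. We do not try to describe all the spaces $D_1(\pi)$ that occur for non-admissible $\pi$.

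Here are two consequences.

\begin{cor}\label{intro-C} (Corollary \ref{cor-conseq})
Let $F$ and $\pi$ be as in Theorem \ref{intro-A}. Then

(i) $\pi$ is irreducible as a representation of the monoid $P^+$;

(ii) there is no proper subdiagram $D$ of $(\pi,\pi,\mathrm{id})$ for which $H_0(D)\to\pi$ is an isomorphism.

\noindent Both assertions fail for the representations of Theorem \ref{intro-B}.
\end{cor}

Theorem \ref{intro-A} is proved by studying the linear forms on $\pi$ that vanish on $I^-(\pi)$. They form an Iwasawa module, analogous to the module $D^+$ of Colmez \cite{Co}, which contains many translates of itself. If it is non-zero, a comparison of multiplicities shows that $D_1(\pi)$ has smaller canonical dimension than $\pi$, and also constrains the characteristic variety. For modules subject to this constraint we compute the dimension from the unipotent coinvariants (Proposition \ref{prop-dim}). It follows that $D_1(\pi)$ is finite dimensional, which contradicts the theorem of Schraen and Wu. Canonical dimension is also a tool in the appendix to \cite{Zh}. One case of Proposition \ref{prop-dim} is Chai's rigidity theorem \cite{Ch}. In the other we conjugate by elements tending to $1$, an idea that is also used in \cite{Ch} and \cite{AWZ}.

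For Theorem \ref{intro-B} we pass to the limit in a sequence of finitely presented representations. Each new relation identifies a fixed subrepresentation with one lying very far out in the tree, in the manner of small cancellation constructions of simple groups. The process is controlled by the cohomology of the unipotent subgroup with its Hecke operator. This tool is due to Emerton \cite{Em}, and was applied to questions of finite presentation in \cite{Sc} and \cite{Wu}.

\medskip
We end with the remaining notation. From now on $F$ is a finite extension of $\Q_p$ of degree $d=ef$, with maximal ideal $\p$ and residue field $\F_q$, where $q=p^f$. Its absolute value is normalized by $|p|=1/p$. We put $k=\bFp$ and
\[u(x)=\smatr1x01,\quad \bar u(z)=\smatr10z1,\quad h(y)=\smatr{\exp y}00{\exp(-y)},\quad t=\smatr\varpi001,\]
\[U_0=u(\cO),\quad \Gamma=\smatr{\cO^\times}001,\quad g_\lambda=u([\lambda])t\ \ (\lambda\in\F_q),\quad S=\sum_{\lambda\in\F_q}g_\lambda\in k[G].\]
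Representations are smooth and over $k$, and those of $G$ have a central character. A \emph{weight} is an irreducible representation of $KZ$. Supersingular representations are irreducible by definition. We write $V^\vee$ for the linear dual of $V$. References to \cite{Hu} follow the numbering of its arXiv version.

\section{Reminders and complements}

This section collects what we need about compact inductions and about Iwasawa modules.

\subsection{Compact inductions}

The vertices of the tree of $G$ are the elements of $G/KZ$. Let $o$ be the base vertex. Removing the edge $\{o,\Pi o\}$ leaves two half-trees, $\Omega^+=P^+o$ and $\Omega^-=\Pi\Omega^+$. The vertices of $\Omega^+$ at distance $n$ from $o$ are the $u(b)t^no$ with $b\in\cO/\p^n$.

For a weight $\sigma$, put $\cI_\sigma=\cInd_{KZ}^G\sigma$. We regard its usual generator $[g,v]$ as a section supported at the vertex $go$. Let $I^\pm(\sigma)$ be the space of sections supported on $\Omega^\pm$. Then $I^+(\sigma)=\bigoplus_{n\geq0}R_n^+(\sigma)$, where $R_n^+(\sigma)$ consists of those supported at distance $n$ from $o$. If $\pi$ is a quotient of $\cI_\sigma$, let $I^\pm(\sigma,\pi)$ be the image of $I^\pm(\sigma)$ and let $D_1(\sigma,\pi)$ be the intersection of the two images. For irreducible $\pi$ these are the spaces of the introduction \cite[Cor.~3.17]{Hu}. Note that $D_1(\pi)=\pi$ if and only if $I^-(\pi)=\pi$.

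\begin{thm}\label{thm-known}
(i) If $\pi$ is irreducible, then $I^+(\pi)^{U_0}\subseteq D_1(\pi)$.

(ii) Let $\pi$ be a quotient of $\cI_\sigma$ by a non-zero subrepresentation, and let $v\in\pi$. If $v$ and $\Pi v$ are killed by a power of $S$, then $v\in D_1(\sigma,\pi)$.

(iii) If $F\neq\Q_p$ and $\pi$ is supersingular, then $D_1(\pi)$ is infinite dimensional.
\end{thm}
\begin{proof}
Part (i) is \cite[Prop.~4.9]{Hu}, and (ii) is \cite[Lemme~3.8]{Hu} applied to $v$ and $\Pi v$. In (iii), $\pi$ is not finitely presented by \cite{Sc}, \cite{Wu}, and \cite[Th.~1.3]{Hu} applies.
\end{proof}

Let $T$ be the Hecke operator of $\cI_\sigma$. It is injective, and it sends a section supported at a vertex to a section supported at the neighbors of that vertex. The supersingular representations are the irreducible quotients of the various $\cI_\sigma/T\cI_\sigma$.

Suppose that $\dim\sigma>1$, and put $v_\sigma=[1,v]$, where $v$ spans $\sigma^{I_1}$. Then $Tv_\sigma=Sv_\sigma$ by \cite[Lemme~2.3]{Hu}. We put
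\[\cI_\sigma^\flat=I^-(\sigma)+k[S]v_\sigma,\qquad\text{so that}\qquad \cI_\sigma/\cI_\sigma^\flat=\bigoplus_{n\geq0}R_n^+(\sigma)/kS^nv_\sigma .\]
For $\phi\in\cI_\sigma$ not in $\cI_\sigma^\flat$, let $\deg\phi$ be the largest $n$ for which $\phi$ has a non-zero component in this sum.

\begin{lem}\label{lem-flat}
We have $T\cI^\flat_\sigma\subseteq\cI_\sigma^\flat$, and $\deg T\phi=\deg\phi+1$ for all $\phi\notin\cI_\sigma^\flat$.
\end{lem}
\begin{proof}
The $K$-span of $\Pi v_\sigma$ is $k\Pi v_\sigma\oplus\bigoplus_\lambda kg_\lambda v_\sigma$. It contains $Tv_\sigma$, hence $T[1,\sigma]$. Applying $\Pi$ gives $T[\Pi,\sigma]\subseteq kv_\sigma+I^-(\sigma)$, and the first assertion follows.

The component $T^+:R_0^+(\sigma)\to R_1^+(\sigma)$ of $T$ is $I$-equivariant and non-zero on the line $\sigma^{I_1}$, so it is injective. By translation, each component $T^+:R_n^+(\sigma)\to R^+_{n+1}(\sigma)$ is injective. It sends $S^nv_\sigma$ to $S^{n+1}v_\sigma$, which gives the second assertion.
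\end{proof}

\subsection{Iwasawa modules}

\subsubsection{Dimension}\label{sss-dim}

Let $H$ be a uniform pro-$p$ group and $\m_H$ the maximal ideal of $k[[H]]$. The $\m_H$-adic graded ring of $k[[H]]$ is a polynomial ring in $\dim H$ variables \cite[Th.~7.24]{DDMS}. For a finitely generated module $M\ne0$, let $\Ch(M)$ be the support of $\gr M$ and let $\delta(M)$ be its dimension. The multiplicity of $M$ is defined by
\[\dim_kM/\m_H^nM\sim\mult_H(M)\,n^{\delta(M)}/\delta(M)!\qquad(n\to\infty).\]
We put $\delta(0)=-\infty$. We use the following standard facts (see \cite{AB}, \cite{LvO}).
\begin{enumerate}
\item[(a)] In a short exact sequence, the variety $\Ch$ of the middle term is the union of the other two. Multiplicity is additive on modules of dimension at most $\delta$, if modules of smaller dimension are given multiplicity $0$.
\item[(b)] Restriction to an open uniform subgroup changes neither $\delta(M)$ nor the largest submodule $M_{<\delta}$ of dimension less than a given $\delta$.
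\item[(c)] If $\delta=\delta(M)$ and $M_{<\delta}=0$, then every irreducible component of $\Ch(M)$ has dimension $\delta$. This is the equidimensionality theorem of Gabber and Bj\"ork \cite[Ch.~III, Cor.~4.3.6]{LvO}.
\end{enumerate}
If $\pi$ is an admissible representation of $G$, then $\pi^\vee$ is finitely generated over $k[[H]]$ for every open uniform subgroup $H$ of $\SL_2(F)$, because $\pi$ has a central character.

\begin{thm}[Chai]\label{thm-chai}
The only prime ideals of the Iwasawa algebra $k[[\cO]]$ that are stable under an open subgroup of $\cO^\times$ are $0$ and the maximal ideal.
\end{thm}
\begin{proof}
By \cite[Th.~4.3]{Ch}, such an ideal defines a formal subtorus of the formal torus $\mathrm{Spf}\,k[[\cO]]$. So it comes from a saturated $\Z_p$-submodule of $\cO$ stable under the open subgroup. That submodule is $0$ or $\cO$. See also \cite{HMS}.
\end{proof}

\subsubsection{Weighted filtrations}

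Let $H$ be a pro-$p$ group with an ordered basis $g_1,\dots,g_n$; this means that $(a_i)\mapsto g_1^{a_1}\cdots g_n^{a_n}$ is a homeomorphism $\Z_p^n\to H$. Every element of $k[[H]]$ is then uniquely a series in the ordered monomials in the $b_i=g_i-1$.

Give $b_i$ a real weight $\omega_i>0$, and put $\omega(g_1^{a_1}\cdots g_n^{a_n})=\min_i\omega_i/|a_i|$. Let $\Fil^r$ be the closed span of the products of the $b_i$, in any order, of total weight at least $r$. This is a ring filtration, and $g-1\in\Fil^{\omega(g)}$ for all $g\in H$.

\begin{lem}\label{lem-weights}
Suppose that $\omega(g_i^{-1}g_jg_ig_j^{-1})>\omega_i+\omega_j$ for all $i<j$. Then $\Fil^r$ consists of the series in the ordered monomials of weight at least $r$, and the graded ring is the polynomial ring on the symbols of the $b_i$.
\end{lem}
\begin{proof}
We have $b_jb_i-b_ib_j=g_i(g_i^{-1}g_jg_ig_j^{-1}-1)g_j$. So reordering a product changes it only by terms of larger weight. The weights of products form a discrete set and $\Fil^r$ tends to $0$, so successive reordering converges.
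\end{proof}

\section{The admissible case}

The aim of this section is the following theorem. We first prove a dimension formula for certain Iwasawa modules (\S\ref{ss-transverse}). We then show that the formula applies to our situation (\S\ref{ss-half}), and draw the consequences (\S\ref{ss-conseq}).

\begin{thm}\label{thm-A}
Let $\pi$ be an irreducible admissible representation of $G$. Then either $D_1(\pi)=\pi$, or $D_1(\pi)$ is finite dimensional. In particular $D_1(\pi)=\pi$ if $F\neq\Q_p$ and $\pi$ is supersingular.
\end{thm}

\subsection{Transverse modules}\label{ss-transverse}

Put
\[L_U=u(p^3\cO),\quad L_T=h(p^4\cO),\quad L_B=L_UL_T,\quad L=L_B\,\bar u(p^5\cO),\quad\tau=\smatr p001.\]
Then $H=\tau L\tau^{-1}$ is the kernel of $\SL_2(\cO)\to\SL_2(\cO/p^4)$. All these groups are uniform and contained in $I$, and $H$ is normal in $K$.

Let $\xi_1,\dots,\xi_d$ be the elements $\varpi^i[\lambda]$, where $0\le i<e$ and $\lambda$ runs over an $\F_p$-basis of $\F_q$. They form a $\Z_p$-basis of $\cO$, and $|\sum a_l\xi_l|=\max|a_l\xi_l|$ for $a_l\in\Z_p$. We put
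\[\sx_l=u(p^3\xi_l)-1,\qquad \sy_l=h(p^4\xi_l)-1,\qquad \sz_l=\bar u(p^5\xi_l)-1,\]
and use the same letters for the symbols of these elements. Thus $\gr\,k[[L]]=k[\sx,\sy,\sz]$. Characteristic varieties in this section are taken with respect to $L$.

\begin{defn}
A finitely generated $k[[L]]$-module $M$ is \emph{transverse} if $\Ch(M)$ contains no non-zero point with $\sx=\sy=0$.
\end{defn}

Quotients of transverse modules are transverse. We regard the coinvariants $M_{L_U}$ as a module over $k[[L_T]]$.

\begin{prop}\label{prop-dim}
If $M$ is transverse and infinite dimensional over $k$, then
\[\delta(M)=d+\delta(M_{L_U}).\]
\end{prop}

\begin{proof}
By transversality, $\gr M$ is finite over $k[\sx,\sy]$. Lifting homogeneous generators shows that $M$ is finitely generated over $\Lambda=k[[L_B]]$, and that there is an integer $C$ such that
\begin{equation}\label{eq-compare}
\m_L^{n+C}M\subseteq\m_{L_B}^nM\subseteq\m_L^nM\qquad\text{for all }n\ge0.
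\end{equation}
Put $s=\delta(M_{L_U})$.

\medskip\noindent\emph{Step 1: the case $s=0$.} Here $M_{L_U}$ has finite dimension $C'$, so $M$ is finitely generated over $k[[L_U]]$. Its support is stable under $L_T$, and is not reduced to the closed point. By Theorem \ref{thm-chai} the support is everything, so $\dim M/\m_{L_U}^nM$ grows like $n^d$.

The group $L_T$ acts trivially on $\m_{L_U}^n/\m_{L_U}^{n+1}$. Hence the $L_B$-module $\m_{L_U}^nM/\m_{L_U}^{n+1}M$ is a quotient of a sum of copies of $M_{L_U}$, and it is killed by $\m_{L_B}^{C'}$. Thus $\m_{L_B}^{C'n}M\subseteq\m_{L_U}^nM\subseteq\m_{L_B}^nM$, and $\delta(M)=d$ by (\ref{eq-compare}).

From now on we assume that $s\geq1$.

\medskip\noindent\emph{Step 2: a family of filtrations.} For real $\alpha\geq1$, give the ordered basis of $L_B$ the weights for which
\[\omega(u(x))=\alpha/|x|,\qquad\omega(h(y))=1/|y|.\]
The commutator of $u(x)$ and $h(y)$ is $u((\exp(2y)-1)x)$. Its weight is at least $\alpha/|xy|$, which exceeds $\alpha/|x|+1/|y|$. So Lemma \ref{lem-weights} gives a filtration $\Fil_\alpha$ of $\Lambda$ with graded ring $k[\sx,\sy]$.

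Put $\Fil_\alpha^rM=\Fil^r_\alpha\Lambda\cdot M$, and let $\cZ_\alpha\subseteq\A^d\times\A^d$ be the support of $\gr_\alpha M$. This filtration is equivalent to the $\m_{L_B}$-adic one up to rescaling of the index. Comparing growth rates and using (\ref{eq-compare}), we get $\dim\cZ_\alpha=\delta(M)$.

We claim that $\gr_\alpha M$ is independent of $\alpha$ for $\alpha$ large. Write $M=\Lambda^r/R$, so that $\gr_\alpha M=k[\sx,\sy]^r/J_\alpha$, where $J_\alpha$ is spanned by the initial forms $\ini_\alpha\phi$ of the elements $\phi\in R$. A monomial has weight $\alpha w_\sx+w_\sy$, where the pair $(w_\sx,w_\sy)$ does not depend on $\alpha$. For $\phi\neq0$, let $\ini_\infty\phi$ be the sum of the terms of $\phi$ whose pair is lexicographically least. Then $\ini_\alpha\phi=\ini_\infty\phi$ for $\alpha$ large, depending on $\phi$. Let $J_\infty$ be the submodule generated by the $\ini_\infty\phi$ with $\phi\in R$. It is finitely generated, so $J_\infty\subseteq J_\alpha$ for all large $\alpha$.

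Suppose that this inclusion is strict, and choose a complement $W$ of $J_\infty$ spanned by monomials. Then some $\phi\in R$ has $0\neq\ini_\alpha\phi\in W$. By subtracting from $\phi$ elements of $R$ of larger and larger $\alpha$-weight, we remove the $J_\infty$-components of its other homogeneous parts. In the limit we obtain $\phi'\in R$, non-zero, all of whose monomials lie in $W$. Then $0\ne\ini_\infty\phi'\in W\cap J_\infty$, which is absurd. This proves the claim.

Let $\cZ$ be the common value of $\cZ_\alpha$ for large $\alpha$. The variables $\sx_l$ fall into $e$ blocks according to the value of $|\xi_l|$. Correspondingly,
\begin{equation}\label{eq-blocks}
\mathrm{Spec}\,k[\sx]=\bigoplus_{3e\leq i<4e}\Hom(\p^i/\p^{i+1},k).
\end{equation}
The numbers $p^{i/e}$, $0\le i<e$, are linearly independent over $\Q$, so $w_\sx$ determines the degree of a monomial in each block. As $J_\infty$ is homogeneous for $w_\sx$, the variety $\cZ$ is stable under the torus $(k^\times)^e$ that scales the summands of (\ref{eq-blocks}).

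Put $\cY=\cZ\cap\{\sx=0\}$. Since $\cZ$ is closed and stable under this torus, $\cZ\subseteq\A^d\times\cY$. The part of $k[\sx,\sy]^r/J_\infty$ with $w_\sx=0$ is the graded module of $M_{L_U}$, so $\dim\cY=s$. It therefore remains to prove that
\begin{equation}\label{eq-fibres}
\A^d\times\{\nu\}\subseteq\cZ\qquad\text{for every non-zero }\nu\in\cY.
\end{equation}

\medskip\noindent\emph{Step 3: conjugation by $\bar u(c)$.} For non-zero $y\in p^4\cO$, let $\langle y\rangle\in k[\sy]$ be the symbol of $h(y)-1$. It induces an additive function on each $\p^j/\p^{j+1}$ with $j\ge4e$, and $\langle py\rangle=\langle y\rangle^p$. If $\nu$ is a point of $\mathrm{Spec}\,k[\sy]$, write $\nu(y)$ for the value of $\langle y\rangle$ at $\nu$. For non-zero $c\in p\cO$, let $\nu_c$ be the point of (\ref{eq-blocks}) whose $i$-th component is $x\mapsto\nu(cx)$. We show that
\begin{equation}\label{eq-translate}
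\cZ\text{ is stable under }(\eta,\nu)\mapsto(\eta-\nu_c,\nu)\text{ for all sufficiently small }c\neq0.
\end{equation}

Take $\alpha=1/|c|\geq p^9$ and $\gamma=p^{-7}$. Consider the subgroup $L_c=L_B\,\bar u(pc\cO)$ of $L$. Complete the basis of $L_B$ by the $\bar u(pc\xi_l)$, with weights given by $\omega(\bar u(z))=\gamma/|z|$. We have the identities
\begin{equation}\label{eq-conj}
\begin{aligned}
\bar u(z)u(x)\bar u(-z)&=u\Bigl(\frac x{1+xz}\Bigr)\,h\bigl(-\log(1+xz)\bigr)\,\bar u\Bigl(\frac{-xz^2}{1+xz}\Bigr),\\
\bar u(z)h(y)\bar u(-z)&=h(y)\,\bar u\bigl((\exp(2y)-1)z\bigr).
\end{aligned}
\end{equation}
For $z\in pc\cO$ we have $1/|z|\geq p\alpha$ and $\gamma/|z|\geq p^3$. So the commutators of $\bar u(z)$ with $u(x)$ and with $h(y)$ have weights at least
\[\frac1{|xz|}>\frac\alpha{|x|}+\frac\gamma{|z|}\qquad\text{and}\qquad\frac\gamma{|yz|}>\frac1{|y|}+\frac\gamma{|z|}\]
respectively. Hence Lemma \ref{lem-weights} applies to $L_c$.

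Next we check that $\Fil^rk[[L_c]]\cdot M=\Fil_\alpha^rM$ when $c$ is small. If $z\in p^{5+n}\cO$, then $\bar u(z)-1\in\m_L^{p^n}$. For the largest such $n$ we have $p^n>p\gamma/|z|$. So a monomial of weight $w$ in the elements $\bar u(pc\xi_l)-1$ lies in $\m_L^{\lceil pw\rceil}$. All the weights on $L_B$ are at least $1$, so by (\ref{eq-compare}) this monomial maps $M$ into $\Fil_\alpha^{pw-C}M$. If it is not constant, then $w\geq p\gamma\alpha$, which exceeds $C$ when $c$ is small. It then maps $M$ into $\Fil_\alpha^wM$. These monomials occur as the rightmost factors of the ordered monomials of $k[[L_c]]$, and the equality follows.

Now put $z=\pm c$ in (\ref{eq-conj}). We see that $\bar u(c)$ normalizes $L_c$, and that conjugation by $\bar u(\pm c)$ does not decrease the weights of the basis elements. In the first identity, the first two factors have weight $\alpha/|x|$, and the third has the larger weight $\gamma\alpha^2/|x|$. In the second, the last factor has weight at least $\gamma\alpha/|y|>1/|y|$. So conjugation by $\bar u(c)$ preserves the filtration of $k[[L_c]]$, and it acts on the subring $k[\sx,\sy]$ of the graded ring by
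\[\sx_l\mapsto\sx_l-\langle cp^3\xi_l\rangle,\qquad\sy_l\mapsto\sy_l.\]
The element $\bar u(c)\in L$ acts on $M$ and preserves $\Fil^rk[[L_c]]\cdot M$. So it acts bijectively on $\gr_\alpha M$, semilinearly with respect to this automorphism. This proves (\ref{eq-translate}).

\medskip\noindent\emph{Step 4: conclusion.} Fix a non-zero $\nu\in\cY$. Let $\Theta$ be the group of translations of $\A^d$ that preserve the fiber of $\cZ$ over $\nu$. It is closed and stable under $(k^\times)^e$. So it is a direct sum of linear subspaces of the summands of (\ref{eq-blocks}). By (\ref{eq-translate}), it contains every component of $\nu_c$ for all small $c$.

Choose $j$ such that $\nu$ is non-zero on $\p^j/\p^{j+1}$, and fix a summand $i$. Identify $\p^i/\p^{i+1}$ and $\p^j/\p^{j+1}$ with $\F_q$ by means of powers of $\varpi$. Then $\nu$ becomes a non-zero function $\ell(x)=\sum_{0\le r<f}\ell_rx^{p^r}$. For $c=p^n[a]\varpi^{j-i}$ with $a\in\F_q^\times$, the $i$-th component of $\nu_c$ is $x\mapsto\ell(ax)^{p^n}$.

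Choose $r$ with $\ell_r\neq0$. The characters $a\mapsto a^{p^{r'}}$ of $\F_q^\times$, for $0\le r'<f$, are distinct. So by varying $a$ we find that $\Theta$ contains $x\mapsto x^{p^{r+n}}$ for all large $n$. These functions span $\Hom(\F_q,k)$. Thus $\Theta=\A^d$, which proves (\ref{eq-fibres}).
\end{proof}

\subsection{Linear forms supported on a half-tree}\label{ss-half}

Let $\pi$ be irreducible and admissible, and suppose that $D_1(\pi)\neq\pi$. Put
\[M^+=I^-(\pi)^\perp\subseteq\pi^\vee,\qquad M^-=\Pi M^+=I^+(\pi)^\perp,\qquad\delta=\delta(M^+).\]
These are non-zero closed $IZ$-stable subspaces. Since $\pi=I^+(\pi)+I^-(\pi)$, we have
\[M^+\cap M^-=0,\qquad \pi^\vee/M^-=I^+(\pi)^\vee,\qquad\pi^\vee/(M^+\oplus M^-)=D_1(\pi)^\vee.\]

\begin{lem}\label{lem-direct}
Let $a\in\cO-\{0\}$. The spaces $\smatr ab01M^+$, where $b$ runs over representatives of $\cO/a\cO$, are contained in $M^+$, and their sum is direct.
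\end{lem}
\begin{proof}
Put $p_b=\smatr ab01$. The half-trees $p_b\Omega^+$ are pairwise disjoint and contained in $\Omega^+$. So $p_bI^-(\pi)$ contains $I^-(\pi)$, and it contains $p_{b'}I^+(\pi)$ for $b'\neq b$. The first inclusion gives $p_bM^+\subseteq M^+$. By the second, an element of $p_bM^+\cap\sum_{b'\neq b}p_{b'}M^+$ vanishes on $p_bI^-(\pi)+p_bI^+(\pi)=\pi$.
\end{proof}

\begin{prop}\label{prop-mult}
(i) The module $M^+/\bigoplus_\lambda g_\lambda M^+$ has dimension less than $\delta$.

(ii) No $\delta$-dimensional component of $\Ch(M^+)$ contains a non-zero point with $\sx=\sy=0$.
\end{prop}
\begin{proof}
Put $\ell=\mult_L(M^+)$. As $H=\tau L\tau^{-1}$ is normal in $K$, each $u(b)\tau M^+$ with $b\in\cO$ is a $k[[H]]$-module of dimension $\delta$ and multiplicity $\ell$. Lemma \ref{lem-direct} with $a=p$ gives
\begin{equation}\label{eq-lower}
\mult_H(M^+)\geq p^d\ell.
\end{equation}

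We now bound $\mult_H(M^+)$ from above. Choose generators $\mu_1,\dots,\mu_r$ of $M^+$ over $k[[L]]$, so that $\gr M^+=k[\sx,\sy,\sz]^r/J$. Fix a monomial order, and let $\mathcal B$ be the set of monomials outside the initial module $\ini(J)$. It is a basis of $\gr M^+$. So every element of $M^+$ is a convergent linear combination of the elements $\sx^{\mathbf a}\sy^{\mathbf b}\sz^{\mathbf c}\mu_i$ indexed by $\mathcal B$.

The set $\mathcal B$ is a finite disjoint union of pieces, each consisting of a fixed monomial times all the monomials in some set $\Sigma$ of variables. These sets have at most $\delta$ elements, and exactly $\ell$ pieces have $|\Sigma|=\delta$. Call their sets $\Sigma_1,\dots,\Sigma_\ell$. The corresponding coordinate subspaces are the $\delta$-dimensional components of the support of $k[\sx,\sy,\sz]^r/\ini(J)$. Let $a_i$ be the number of $\sx$-variables in $\Sigma_i$, and $c_i$ the number of $\sz$-variables.

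We have $\sx_l^p\in\m_H$, $\sy_l\in\m_H$ and $\sz_l\in\m_H^p$. Moreover $\m_H^nM^+$ is stable under $L$. Hence $\sx^{\mathbf a}\sy^{\mathbf b}\sz^{\mathbf c}\mu_i$ lies in $\m_H^nM^+$ unless
\[|\mathbf a|/p+|\mathbf b|+p|\mathbf c|<n+d.\]
So $M^+/\m_H^nM^+$ is spanned by the elements of $\mathcal B$ satisfying this inequality. Counting them as $n\to\infty$ gives
\begin{equation}\label{eq-upper}
\mult_H(M^+)\leq\sum_{i=1}^\ell p^{a_i-c_i}\leq p^d\ell.
\end{equation}
Thus equality holds in (\ref{eq-lower}) and (\ref{eq-upper}).

Equality in (\ref{eq-lower}) means that $M^+/\bigoplus_bu(b)\tau M^+$ has dimension less than $\delta$. Each $u(b)\tau$ lies in $g_\lambda P^+$ for some $\lambda$, so (i) follows.

Equality in (\ref{eq-upper}) means that $a_i=d$ and $c_i=0$ for all $i$. In particular $\delta\geq1$. The passage from $J$ to $\ini(J)$ is a degeneration along a one-parameter subgroup of the diagonal torus \cite[\S15.8]{Ei}. Let $\cZ$ be a $\delta$-dimensional component of $\Ch(M^+)$. The limit of its projectivization is equidimensional, by the principal ideal theorem, and lies in the projectivized support of $k[\sx,\sy,\sz]^r/\ini(J)$. So the limit is a union of projectivized coordinate subspaces given by some of the $\Sigma_i$, and it lies in $\{\sz=0\}$. A non-zero point of $\cZ$ with $\sx=\sy=0$ would have as its limit a point of projective space with $\sx=\sy=\sz=0$. This proves (ii).
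\end{proof}

\begin{cor}\label{cor-small}
We have $\delta(D_1(\pi)^\vee)<\delta$ and $(\pi^\vee)_{<\delta}=0$.
\end{cor}
\begin{proof}
Let $M'\subseteq\pi^\vee$ be the preimage of $(\pi^\vee/(M^+\oplus M^-))_{<\delta}$. It is closed, and it is stable under $\Pi$ by \S\ref{sss-dim}(b). The subspace
\[M_K=\sum_{\kappa\in K/I}\kappa M^-=M^-\oplus\bigoplus_\lambda g_\lambda M^+\]
is stable under $K$. By Proposition \ref{prop-mult}(i), $M'$ is also the preimage of $(\pi^\vee/M_K)_{<\delta}$. So $M'$ is stable under $K$, hence under $G$. It is non-zero and $\pi$ is irreducible, so $M'=\pi^\vee$. This is the first assertion.

The closed subspace $(\pi^\vee)_{<\delta}$ is stable under $G$ and does not contain $M^+$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
We keep the assumption $D_1(\pi)\neq\pi$, and show that $D_1(\pi)$ is finite dimensional. Let $\overline M$ be the quotient of $\pi^\vee/M^-$ by $(\pi^\vee/M^-)_{<\delta}$, and let $Q$ be the cokernel of $M^+\to\overline M$.

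By Corollary \ref{cor-small}, this map is injective and $\delta(Q)<\delta$. So $\Ch(\overline M)$ and $\Ch(M^+)$ have the same $\delta$-dimensional components. By \S\ref{sss-dim}(c), $\Ch(\overline M)$ has no other components. Proposition \ref{prop-mult}(ii) now shows that $\overline M$ is transverse, and hence so is $Q$.

We have $\overline M=V^\vee$ for an $I$-stable subspace $V$ of $I^+(\pi)$, and then $Q=(V\cap D_1(\pi))^\vee$. By Theorem \ref{thm-known}(i), $V$ and $V\cap D_1(\pi)$ have the same $U_0$-invariants. Dually, $\overline M_{U_0}=Q_{U_0}$. The finite $p$-group $U_0/L_U$ is centralized by $L_T$, so coinvariants under $U_0$ and under $L_U$ have the same support over $k[[L_T]]$. Therefore $\delta(\overline M_{L_U})=\delta(Q_{L_U})$.

If $Q$ were infinite dimensional, Proposition \ref{prop-dim} would give $\delta(Q)=\delta(\overline M)=\delta$, which is false. So $Q$ is finite dimensional.

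Let $\overline M'$ and $Q'$ be defined in the same way with $M^+$ and $M^-$ exchanged. The element $\Pi$ identifies $Q'$ with $Q$. The kernel of $\pi^\vee\to\overline M\oplus\overline M'$ has dimension less than $\delta$, so it is zero by Corollary \ref{cor-small}. It follows that $D_1(\pi)^\vee=\pi^\vee/(M^+\oplus M^-)$ embeds in $Q\oplus Q'$, and is finite dimensional.

The last assertion of the theorem now follows from Theorem \ref{thm-known}(iii).
\end{proof}

\subsection{Consequences}\label{ss-conseq}

\begin{cor}\label{cor-conseq}
For a supersingular representation $\pi$, the following conditions are equivalent:

(i) $D_1(\pi)=\pi$;

(ii) $\pi$ is irreducible as a representation of $P^+$;

(iii) there is no proper subdiagram $D$ of $(\pi,\pi,\mathrm{id})$ for which $H_0(D)\to\pi$ is an isomorphism.

\noindent They hold if $F\neq\Q_p$ and $\pi$ is admissible.
\end{cor}
\begin{proof}
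The proof of \cite[Th.~5.7]{Hu}, which rests on \cite{Pa2}, shows for any $F$ that every non-zero $P^+$-stable subspace of $\pi$ contains $I^+(\pi)$. So (i) and (ii) are equivalent. Condition (iii) implies (i) because $H_0(D(\pi))\cong\pi$.

Conversely, let $D=(D_0,D_1,\mathrm{can})$ be a subdiagram for which $H_0(D)\to\pi$ is an isomorphism. The kernel of $\cInd_{KZ}^GD_0\to\pi$ is then spanned by the $G$-translates of the elements $[1,v]-[\Pi,\Pi^{-1}v]$ with $v\in D_1$. Each translate is supported on an edge, and $\{o,\Pi o\}$ is the only edge that meets both half-trees. So if two sections supported on $\Omega^+$ and on $\Omega^-$ have the same image in $\pi$, that image lies in $D_1$. Choosing a weight in $D_0$, we get $D_1(\pi)\subseteq D_1$. Thus (i) implies (iii).
\end{proof}

Theorem \ref{thm-A} also extends to the reducible representations considered in \cite[\S3.3]{Hu}.

\begin{cor}
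Suppose that $F\neq\Q_p$. Let $\pi$ be an admissible quotient of $\cI_\sigma$ whose irreducible subquotients are all supersingular or one-dimensional. Then $D_1(\sigma,\pi)=\pi$.
\end{cor}
\begin{proof}
Let $\pi'$ be the largest subrepresentation of $\pi$ contained in $D_1(\sigma,\pi)$. Suppose that $\pi'\neq\pi$. The quotient $\pi/\pi'$ is admissible, so it has an irreducible subrepresentation $W$. By Theorem \ref{thm-A} and \cite[Prop.~3.30(i)]{Hu}, we have $W=D_1(W)\subseteq D_1(\sigma,\pi/\pi')$. The preimage of $W$ in $\pi$ then lies in $D_1(\sigma,\pi)$, a contradiction.
\end{proof}

\section{The non-admissible case}

In this section we suppose that $d\geq2$, and we fix a smooth character $\zeta$ of $Z$. All representations of $G$ have central character $\zeta$. We prove the following theorem in \S\ref{ss-construction}, after preparations on cohomology (\S\ref{ss-coh}) and on finitely presented representations (\S\ref{ss-fp}).

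\begin{thm}\label{thm-B}
There is a supersingular representation $\pi$ of $G$ with central character $\zeta$ such that $D_1(\pi)\neq\pi$.
\end{thm}

\subsection{Unipotent cohomology}\label{ss-coh}

For a smooth representation $V$ of $P^+$, the operator $S$ on $V^{U_0}$ extends to $H^i(U_0,V)$ as the composite
\[H^i(U_0,V)\xrightarrow{\ t\ }H^i(tU_0t^{-1},V)\xrightarrow{\ \mathrm{cor}\ }H^i(U_0,V).\]
It commutes with the smooth action of $\Gamma$ (see \cite{Em}). We put
\[\Lambda_S=k[S,S^{-1}],\qquad\cH^i(V)=H^i(U_0,V)\otimes_{k[S]}\Lambda_S.\]
Short exact sequences give long exact sequences of $\Lambda_S[\Gamma]$-modules.

Let $\cW$ be the finite set of isomorphism classes of weights of dimension greater than $1$ with central character $\zeta$. For $\sigma\in\cW$, let $\chi_\sigma$ be the character of $\Gamma$ on $\sigma^{I_1}$. The map $\sigma\mapsto\chi_\sigma$ is a bijection from $\cW$ to the set of smooth characters of $\Gamma$.

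\begin{lem}\label{lem-nonss}
If $V$ is a finite dimensional representation of $G$, then $\cH^0(V)=\cH^1(V)=0$. If $V$ is a principal or special series, then $\cH^0(V)\neq0$ and $\cH^1(V)=0$.
\end{lem}
\begin{proof}
First let $\chi$ be a character of the upper Borel subgroup. Then $S$ acts on $H^0(U_0,\chi)$ by $q\chi(t)=0$. The transfer from $\cO$ to $\p$ is multiplication by $q$, so $S$ acts on $H^1(U_0,\chi)=\Hom(\cO,k)$ by
\[(S\psi)(x)=\chi(t)\,\psi(qx/\varpi).\]
Since $d\geq2$, we have $q/\varpi\in\p$, and this operator is nilpotent. So $\cH^0(\chi)=\cH^1(\chi)=0$. A finite dimensional smooth representation of $G$ is trivial on $\SL_2(F)$, so it is a successive extension of characters. This gives the first assertion.

A principal or special series contains a twist of $C_c^\infty(F,k)$, stable under the Borel subgroup and of codimension at most $1$. This subspace is $U_0$-acyclic. The characteristic function of $\cO$ is an eigenvector of $S$ in it, with non-zero eigenvalue. This gives the second assertion.
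\end{proof}

\begin{prop}\label{prop-coh}
Let $\sigma\in\cW$.

(i) We have $\cH^i(\cI_\sigma)=\Lambda_S\otimes_kH^i(U_0,\sigma)$. In particular $\cH^0(\cI_\sigma)=\Lambda_Sv_\sigma$, and $T$ acts on it as $S$.

(ii) Every non-zero subrepresentation $V$ of $\cI_\sigma$ has $\cH^0(V)\neq0$.

(iii) The operator $T$ is nilpotent on $\cH^1(\cI_\sigma)$.
\end{prop}
\begin{proof}
(i) A large power of $t$ moves any given vertex into $\Omega^+$. So $t$ is locally nilpotent on $\cI_\sigma/I^+(\sigma)$, and all the $\cH^i$ of this quotient vanish. By Shapiro's lemma, $S^n$ maps $H^i(U_0,\sigma)$ isomorphically onto $H^i(U_0,R_n^+(\sigma))$. Thus $H^i(U_0,I^+(\sigma))=k[S]\otimes_kH^i(U_0,\sigma)$. Finally $\sigma^{U_0}=\sigma^{I_1}$.

(ii) Applying a power of $t$ shows that $V\cap I^+(\sigma)\neq0$. So $V$ meets $I^+(\sigma)^{U_0}=k[S]v_\sigma$ non-trivially.

(iii) For $\lambda\in k^\times$, the representation $\cI_\sigma/(T-\lambda)\cI_\sigma$ has finite length and no supersingular constituent \cite[Th.~30]{BL}. By Lemma \ref{lem-nonss}, $T-\lambda$ is surjective on $\cH^1(\cI_\sigma)$, which is free of finite rank over $\Lambda_S$. So the characteristic polynomial $\det(Y-T)\in k[Y,S^{\pm1}]$ has no zero on $k^\times\times k^\times$, and is therefore a monomial. Being monic in $Y$, it is a power of $Y$.
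\end{proof}

\noindent\textbf{Notation}: we fix $m\geq1$ such that $T^m$ kills $\cH^1(\cI_\sigma)$ for all $\sigma\in\cW$.

\begin{lem}\label{lem-realize}
Let $V$ be a representation of $G$ and $\sigma\in\cW$. Let $v\in\cH^0(V)$ be an eigenvector of $\Gamma$ with character $\chi_\sigma$ that is not $\Lambda_S$-torsion. Then there is a $G$-morphism $j:\cI_\sigma\to V$ such that $\cH^0(j)$ has image $\Lambda_Sv$. Every such $j$ is injective.
\end{lem}
\begin{proof}
We may multiply $v$ by a power of $S$. So we may assume that $v$ comes from an eigenvector of $\Gamma$ in $V^{U_0}$, which we also call $v$. If such an eigenvector is fixed by $\bar u(\p^{n+1})$ with $n\geq1$, then its image under $S$ is fixed by $\bar u(\p^n)$ (see the proof of \cite[Prop.~4.11]{Hu}). So we may assume that $v$ is fixed by $I_1$. It is then an eigenvector of $I$. By \cite[Lemmas~2.6, 2.7]{BP}, the non-zero vector $Sv$ generates a weight of dimension greater than $1$, which must be $\sigma$. Frobenius reciprocity gives $j$.

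For any such $j$, the map $\cH^0(j)$ is injective. So $j$ is injective by Proposition \ref{prop-coh}(ii).
\end{proof}

In this situation we say that $j$ \emph{realizes} $\Lambda_Sv$.

\begin{lem}\label{lem-kill}
Let $\sigma\in\cW$ and let $j:\cI_\sigma\to V$ be injective. Put $V'=V/j(T^m\cI_\sigma)$, and let $B\subseteq V'$ be the image of $j(\cI_\sigma)$. Then
\[\cH^0(V')=\bigl(\cH^0(V)/\cH^0(j(\cI_\sigma))\bigr)\oplus\cH^0(B),\qquad\cH^0(B)\cong\Lambda_S\otimes_kH^1(U_0,\sigma),\]
where the first summand is the image of $\cH^0(V)$.
\end{lem}
\begin{proof}
The operator $T^m$ is bijective on $\cH^0(\cI_\sigma)$ and zero on $\cH^1(\cI_\sigma)$. So the long exact sequence attached to $jT^m:\cI_\sigma\to V$ gives
\[0\to\cH^0(V)/\cH^0(j(\cI_\sigma))\to\cH^0(V')\to\cH^1(\cI_\sigma)\to0.\]
The same sequence with $j(\cI_\sigma)$ in place of $V$ shows that $\cH^0(B)$ maps isomorphically onto $\cH^1(\cI_\sigma)$.
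\end{proof}

For $\sigma,\sigma'\in\cW$, write $\sigma\to\sigma'$ if $\chi_{\sigma'}$ is a Jordan--H\"older factor of $H^1(U_0,\sigma)$. It is then both a subrepresentation and a quotient of this space, since $\Gamma$ is the product of $\F_q^\times$ and a pro-$p$ group. The space $H^1(U_0,\sigma)$ is non-zero, because the finite dimensional representation $\sigma$ of $U_0$ is not injective. So every $\sigma$ is the source of an arrow.

Choose a minimal non-empty subset $\cW_0\subseteq\cW$ that contains the target of every arrow starting in it, and fix $\sigma_0\in\cW_0$. By minimality, every element of $\cW_0$ is joined to $\sigma_0$ by a path of positive length.

\subsection{Finitely presented quotients}\label{ss-fp}

Put $\cI=\cI_{\sigma_0}$. In this subsection $\pi$ is a quotient of $\cI$ by a finitely generated subrepresentation $R$ that contains $T^{2m+1}\cI$. We call such a $\pi$ a \emph{finite stage}. Write $\pr:\cI\to\pi$ for the projection. For any weight $\sigma$ and any $n\geq-1$, put
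\[(\cI_\sigma)_{\leq n}=I^-(\sigma)+\sum_{0\le i\leq n}R_i^+(\sigma).\]
We also put $\pi_{\leq n}=\pr(\cI_{\leq n})$ and $\pi^\flat=\pr(\cI^\flat)$. Thus $\pi_{\le-1}=I^-(\sigma_0,\pi)$. Since $\pr$ kills $S^{2m+1}v_{\sigma_0}$, we have $\pi_{\le-1}\subseteq\pi^\flat\subseteq\pi_{\le2m}$. We shall use the inclusion
\begin{equation}\label{eq-shift}
\pi_{\leq n}\subseteq u(b)t^{n+1}\pi_{\leq-1}\qquad(b\in\cO),
\end{equation}
which is clear on the tree.

\begin{lem}\label{lem-fp}
Let $\sigma$ be a weight and $j:\cI_\sigma\to\pi$ a $G$-morphism.

(i) For every $n$, the space $\pi_{\leq n}\cap\Pi\pi_{\leq n}$ is finite dimensional.

(ii) There is a $C\ge0$ such that $j(I^-(\sigma))\subseteq\pi_{\leq C}$ and $j(I^+(\sigma))\subseteq\Pi\pi_{\leq C}$.

(iii) If $j$ is injective, there is a $C'\ge0$ such that $j^{-1}(\pi_{\leq n})\subseteq(\cI_\sigma)_{\leq n+C'}$ for all $n\geq-1$.
\end{lem}
\begin{proof}
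(i) The space $R$ is spanned by sections whose supports have bounded diameter. Those whose support meets both half-trees are supported in a fixed ball. Suppose that $\phi\in\cI_{\leq n}$ and $\phi'\in\Pi\cI_{\leq n}$ have the same image in $\pi$. Write $\phi-\phi'=r^++r^-+r^0$, where the three terms lie in $R$ and are supported on $\Omega^+$, on $\Omega^-$ and on the ball. Then $\phi-r^-=\phi'+r^++r^0$ is supported in a fixed finite set, and it has the same image as $\phi$.

(ii) The space $j([1,\sigma])$ lifts to sections supported within some distance $C$ of $o$. So $j([g,\sigma])$ lifts to sections supported within distance $C$ of $go$.

(iii) Suppose first that $j(\phi)\in\pi_{\leq-1}$, and write $\phi=\phi^++\phi^-$ with $\phi^\pm\in I^\pm(\sigma)$. By (ii), $j(\phi^+)\in\pi_{\leq C}\cap\Pi\pi_{\leq C}$. By (i) and the injectivity of $j$, the element $\phi^+$ lies in a fixed finite dimensional space. This gives $C'$ for $n=-1$.

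Now suppose that $j(\phi)\in\pi_{\leq n}$, and let $g=u(b)t^{n+1}$ with $b\in\cO$. By (\ref{eq-shift}), the first case applies to $g^{-1}\phi$. So the part of the support of $\phi$ in $g\Omega^+$ is at distance at most $n+C'$ from $o$. As $b$ varies, these half-trees cover all the vertices of $\Omega^+$ at distance greater than $n$ from $o$.
\end{proof}

\begin{lem}\label{lem-H0zero}
Let $V$ be a subrepresentation of $\pi$ with $\cH^0(V)=0$. Then $V$ is finite dimensional and contained in $\pi_{\leq-1}$.
\end{lem}
\begin{proof}
A finite dimensional subrepresentation of $\pi$ lies in some $\pi_{\leq n}$. By (\ref{eq-shift}) it lies in $\pi_{\leq-1}$, and so also in $\Pi\pi_{\le-1}$. By Lemma \ref{lem-fp}(i), the sum $V_0$ of all the finite dimensional subrepresentations of $V$ is finite dimensional. It remains to show that $V=V_0$.

By Lemma \ref{lem-nonss}, $\cH^0(V/V_0)=0$. Replacing $\pi$ by $\pi/V_0$, we may therefore assume that $V_0=0$. Suppose that $V\ne0$. The operator $S$ is locally nilpotent on $V^{U_0}$, so Theorem \ref{thm-known}(ii) gives $V^{I_1}\subseteq D_1(\sigma_0,\pi)$. This space is finite dimensional by Lemma \ref{lem-fp}(i). So $V$ is admissible, and it contains an irreducible subrepresentation $W$.

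As $W$ is not a character and $\cH^0(W)=0$, Lemma \ref{lem-nonss} shows that $W$ is supersingular. But $D_1(W)$ is finite dimensional by Lemma \ref{lem-fp}(i),(ii). This contradicts Theorem \ref{thm-known}(iii).
\end{proof}

The next proposition allows us to impose relations that identify $\pr$ with a morphism lying far out in the tree.

\begin{prop}\label{prop-perturb}
Let $j:\cI\to\pi$ be an injective $G$-morphism, and let $w\in\pi$ satisfy $w\notin\pi^\flat+j(\cI)$. Then for all sufficiently large $r$,
\[w\notin\pi^\flat+(jT^r-\pr)(\cI).\]
\end{prop}
\begin{proof}
Choose $C\geq0$ such that $\pi_{\leq C}$ contains $w$ and $\pi^\flat$, and let $C'$ be as in Lemma \ref{lem-fp}(iii). Suppose that
\[w\in\pi^\flat+j(T^r\phi)-\pr(\phi)\qquad\text{for some }\phi\in\cI.\]
If $\phi\in\cI^\flat$, then $w\in\pi^\flat+j(\cI)$, which is excluded. So $n=\deg\phi$ is defined. We have $\pr(\phi)\in\pi^\flat+\pi_{\leq n}$, so $j(T^r\phi)\in\pi_{\leq n+C}$, and hence $T^r\phi\in\cI_{\leq n+C+C'}$. On the other hand $\deg T^r\phi=n+r$ by Lemma \ref{lem-flat}. Thus $r\leq C+C'$.
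\end{proof}

\subsection{The construction}\label{ss-construction}

Choose $v\in\sigma_0$ not fixed by $I_1$, and put $w=T^m[1,v]\in\cI$. By Lemma \ref{lem-flat}, $w$ has degree $m$, whereas an element of $T^{m+1}\cI$ either lies in $\cI^\flat$ or has degree at least $m+1$. Hence
\begin{equation}\label{eq-w}
w\notin\cI^\flat+T^{m+1}\cI.
\end{equation}
We also write $w$ for its image in any quotient of $\cI$. The task is to keep $w$ outside the image of $\cI^\flat$.

Call a $\Lambda_S[\Gamma]$-module \emph{good} if it is free of finite rank over $\Lambda_S$, the action of $\Gamma$ is smooth, and the characters of $\F_q^\times\subset\Gamma$ occurring in it are among the $\chi_\sigma$ with $\sigma\in\cW_0$. A \emph{line of type $\sigma$} in a good module is a submodule isomorphic to $\Lambda_S\otimes\chi_\sigma$ with torsion-free quotient. Every non-zero submodule of a good module contains an eigenvector of $\Gamma$, and every eigenvector lies in a line. The quotient of a good module by a line is good.

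\begin{defn}
A \emph{state} is a pair $(\pi,E)$, consisting of a finite stage $\pi$ and a subrepresentation $E\subseteq\pi$, such that

(a) $\cH^0(\pi)$ is good;

(b) $\cH^0(E)=\cH^0(\pi)$;

(c) $w\notin\pi^\flat+E$.
\end{defn}

The pair
\begin{equation}\label{eq-initial}
\bigl(\cI/T^{2m+1}\cI,\ T^{m+1}\cI/T^{2m+1}\cI\bigr)
\end{equation}
is a state. Indeed, (a) and (b) follow from Lemma \ref{lem-kill} with $V=\cI$ and $j=T^{m+1}$, and (c) is (\ref{eq-w}).

Let $(\pi,E)$ be a state and $\cL\subseteq\cH^0(\pi)$ a line of type $\sigma$. By (b) and Lemma \ref{lem-realize}, $\cL$ is realized by a morphism $j:\cI_\sigma\to E$. For any such $j$, the pair
\[\bigl(\pi/j(T^m\cI_\sigma),\ E/j(T^m\cI_\sigma)\bigr)\]
is again a state. Here (a) and (b) follow from Lemma \ref{lem-kill} and the choice of $\cW_0$, and (c) is unchanged. We call this operation \emph{cutting along $j$}.

\begin{prop}\label{prop-step}
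Let $(\pi,E)$ be a state and $V$ a subrepresentation of $\pi$. There is a state $(\pi',E')$, with $\pi'$ a quotient of $\pi$, such that the image of $V$ in $\pi'$ either is zero or contains $\pr(T^m\cI)$.
\end{prop}
\begin{proof}
If $\cH^0(V)=0$, then $(\pi/V,(E+V)/V)$ is a state, by Lemmas \ref{lem-H0zero} and \ref{lem-nonss}. So suppose that $\cH^0(V)\neq0$. In Steps 1 and 2 we cut finitely many times. We keep the letters $\pi$, $E$, $V$ for the successive images.

\medskip\noindent\emph{Step 1. We may assume that there is a $\Lambda_S[\Gamma]$-linear map $\psi:\cH^0(\pi)\to\Lambda_S\otimes\chi_{\sigma_0}$ whose restriction to $\cH^0(V)$ is surjective.}

The module $\cH^0(V)$ contains an eigenvector of $\Gamma$, with character $\chi_\sigma$ for some $\sigma\in\cW_0$. Let $j:\cI_\sigma\to E$ realize the line containing it. There are a polynomial $\theta$ with $\theta(0)\neq0$ and an integer $a\ge0$ such that $S^a\theta(S)j(v_\sigma)\in V$. After replacing $j$ by $jT^a$, we have $j(\theta(T)\cI_\sigma)\subseteq V$.

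Cut along $j$. Since $\theta(T)$ is invertible on $\cI_\sigma/T^m\cI_\sigma$, the new $V$ contains the subrepresentation $B$ of Lemma \ref{lem-kill}. So the new $\cH^0(V)$ contains a direct summand of the new $\cH^0(\pi)$ that is isomorphic to $\Lambda_S\otimes H^1(U_0,\sigma)$. For every arrow $\sigma\to\sigma'$, this summand contains an eigenvector with character $\chi_{\sigma'}$, and it maps onto $\Lambda_S\otimes\chi_{\sigma'}$. We repeat this along a path of positive length from $\sigma$ to $\sigma_0$.

\medskip\noindent\emph{Step 2. We may assume that}
\begin{equation}\label{eq-split}
\cH^0(\pi)=\cL\oplus\cH^0(A),
\end{equation}
\emph{where $A$ is a finitely generated subrepresentation of $E$ and $\cL\subseteq\cH^0(V)$ is a line of type $\sigma_0$.}

Let $\mathcal M$ be the module $\cH^0(\pi)$ at the end of Step 1. Choose a chain $0=\mathcal M_0\subset\dots\subset\mathcal M_n=\ker\psi$ such that each $\mathcal M_{i+1}/\mathcal M_i$ is a line in $\mathcal M/\mathcal M_i$. We show that after $i$ further cuts we can have
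\[\cH^0(\pi)=\mathcal M/\mathcal M_i\oplus\cH^0(A_i),\]
where the first summand is the image of $\mathcal M$ and $A_i\subseteq E$ is finitely generated.

We start with $A_0=0$. Given $A_i$, let $j:\cI_\sigma\to E$ realize the line $\mathcal M_{i+1}/\mathcal M_i$. The intersection $j(\cI_\sigma)\cap A_i$ has trivial $\cH^0$, so it is zero by Proposition \ref{prop-coh}(ii). Cut along $j$. The sum of $A_i$ and $B$ in the new quotient is direct, and by Lemma \ref{lem-kill} we may take $A_{i+1}=A_i\oplus B$.

For $i=n$ we obtain (\ref{eq-split}), with $\cL=\mathcal M/\ker\psi$. This line lies in $\cH^0(V)$ by Step 1.

\medskip\noindent\emph{Step 3: the new relation.} Since $\cH^0$ is left exact, $\cL\subseteq\cH^0(V\cap E)$. Let $j:\cI\to V\cap E$ realize $\cL$. As before, $j(\cI)\cap A=0$, so $j$ remains injective in the finite stage $\pi/A$. By (c) we have $w\notin\pi^\flat+A+j(\cI)$. Proposition \ref{prop-perturb}, applied to $\pi/A$, gives an $r$ such that
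\[w\notin\pi^\flat+A+j'(\cI),\qquad\text{where }j'=jT^r-\pr.\]
We have $\pr\circ T^{2m+1}=0$, and $T$ is bijective on $\cH^0(\cI)$. So $\cH^0(\pr)=0$, and $j'$ also realizes $\cL$. By (\ref{eq-split}), the pair $(\pi,A+j'(\cI))$ is a state.

Cut this state along $j'$. In the resulting quotient we have $\pr\circ T^m=jT^{r+m}$. As $j(\cI)\subseteq V$, the image of $V$ contains $\pr(T^m\cI)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The set $\cI$ is countable. List its elements as $\phi_1,\phi_2,\dots$. Let $(\pi_0,E_0)$ be the state (\ref{eq-initial}). Define $(\pi_n,E_n)$ by applying Proposition \ref{prop-step} to $(\pi_{n-1},E_{n-1})$ and to the subrepresentation generated by the image of $\phi_n$. Put
\[\pi_\infty=\varinjlim\pi_n,\qquad\pi=\pr(T^m\cI)\subseteq\pi_\infty,\]
where $\pr$ now denotes the projection $\cI\to\pi_\infty$. Condition (c) holds at every stage, so $w\notin\pr(\cI^\flat)$. As $w\in\pi$, we have $\pi\neq0$.

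By construction, the subrepresentation generated by any non-zero vector of $\pi_\infty$ contains $\pi$. So $\pi$ is irreducible. It is a quotient of $T^m\cI/T^{2m+1}\cI$, which is a successive extension of copies of $\cI/T\cI$. Hence $\pi$ is a quotient of $\cI/T\cI$, that is, it is supersingular.

Finally, we compute $I^-(\pi)$ from the surjection $\pr\circ T^m:\cI\to\pi$. By Lemma \ref{lem-flat},
\[I^-(\pi)=\pr\bigl(T^mI^-(\sigma_0)\bigr)\subseteq\pr(\cI^\flat).\]
So $w\notin I^-(\pi)$, and $D_1(\pi)\neq\pi$.
\end{proof}

\begin{rem}
The construction depends on the existence of the integer $m$, and this uses both hypotheses on $F$. For $F=\Q_p$ the element $q/\varpi$ is a unit, and Lemma \ref{lem-nonss} fails. In characteristic $p$ the space $H^1(U_0,\sigma)$ is infinite dimensional, so the determinant argument of Proposition \ref{prop-coh}(iii) does not apply. In that case no such representation exists, by \cite[Th.~5.1]{Hu}.
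\end{rem}

\end{document}
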